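\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\disc}{disc}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ov}{\overline}

\title{Sharper Error Terms for Traces of Singular Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lower the exponents in the asymptotic formulas of Andersen and Duke for twisted traces of singular moduli. For discriminant $D$ and pole order $m$, the error $|D|^{17/36+\ep}m^{167/192+\ep}$ becomes $|D|^{53/120+\ep}m^{87/128+\ep}$, and the exponent of $|D|$ drops to $5/12$ when $D$ has only small prime factors. We also show that their exact formula needs only the CM points of height above $m^{-A}|D|^{-B}$ with $A>98/33$ and $B>65/66$. This passes the limit $A=3$, $B=1$ set by Kuznetsov's exponent $1/6$.
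\end{abstract}

\maketitle

\section{Introduction}

The values of
\[
j(z)=q^{-1}+744+196884q+\cdots,\qquad q=e(z)=e^{2\pi iz},
\]
at imaginary quadratic points are algebraic integers, the singular moduli. For a negative fundamental discriminant $D$, let $z_Q$ run over the CM points of discriminant $D$, and let $\Tr j_1(z_D)$ be the trace of $j_1=j-744$ over their classes. Zagier \cite{Za} identified these integers as coefficients of a modular form of weight $3/2$. Their size is governed by the points $z_Q$ in the strip
\[
\mathcal R(Y)=\{x+iy:\ -\tfrac12\le x<\tfrac12,\ y>Y\}.
\]
Indeed, Duke \cite{Du06} proved the conjecture of Bruinier, Jenkins and Ono \cite{BJO} that
\begin{equation}\label{eq:24}
\Tr j_1(z_D)-\sum_{z_Q\in\mathcal R(1)}e(-z_Q)\sim-24h(D).
\end{equation}
Andersen and Duke \cite{AD} gave \eqref{eq:24} the error term $O(|D|^{17/36+\ep})$. They also showed \cite[Corollary 2.3]{AD} that for $B>1$ and $|D|$ large, the trace is the integer nearest to
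\[
-24h(D)+\sum_{z_Q\in\mathcal R(|D|^{-B})}\big(e(-z_Q)-e(-\bar z_Q)\big).
\]
A version with explicit constants is due to Gonz\'alez and Sun \cite{GS}.

Here we replace $\frac{17}{36}=0.4722\ldots$ by $\frac{53}{120}=0.4416\ldots$, and the condition $B>1$ by $B>\frac{65}{66}$. The two improvements have different sources.

The error in \eqref{eq:24} depends on the mean square of the $D$-th coefficients of the Maass forms of weight $\frac12$ with spectral parameter near $R$. Young's cubic moment \cite{Yo} bounds this by $|D|^{1/3}R^2$, and Weil's bound gives $R^2+|D|^{1/2}$. Balancing Young's bound against the cost of smoothing leads to the exponent $\frac49$, which is the one obtained by Humphries and Radziwi\l\l\ \cite{HR} for lattice points near the equator of a sphere. To go further we prove the bound $R^2+|D|^{5/12}R^{1/3}$. We start from Iwaniec's average over the level \cite{Iw}, carried over to Maass forms in \cite{Du88}. We then treat the resulting Kloosterman fractions by the spectral method of Deshouillers and Iwaniec \cite{DI}. That method has recently been applied to general bilinear forms with Kloosterman fractions in \cite{DRZ,Pa}.

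The condition $B>1$ comes instead from Kuznetsov's exponent $\frac16$, that is, from estimating a short sum of quadratic Weyl sums trivially. We find cancellation in that sum when the discriminant is large. The argument combines Jutila's overlapping Farey arcs \cite{Ju}, a sixth moment in the manner of Burgess \cite{Bu}, and a spacing estimate for CM points of the kind in Linnik's basic lemma \cite{ELMV}. Its shape recalls the method of Bombieri and Iwaniec \cite{BI}.

\section{Statement of results}

Let $D=dd'<0$, where $d'$ is a discriminant and $d$ is a fundamental discriminant (we count $1$ as fundamental). For a positive definite form $Q=[a,b,c]$ of discriminant $D$ put $z_Q=(-b+\sqrt D)/2a$, and let $\omega_Q$ be the order of its stabilizer in $\mathrm{PSL}_2(\Z)$. The genus character $\chi_d(Q)$ is $0$ if $(a,b,c,d)>1$. Otherwise it is $\leg dn$, where $n$ is any value of $Q$ prime to $d$. Let $j_m=q^{-m}+O(q)\in\mathbb C[j]$. Summing over classes of forms, put
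\[
\Tr_dj_m(z_D)=\sum_Q\frac{\chi_d(Q)}{\omega_Q}j_m(z_Q),\qquad h_d(D)=\sum_Q\frac{\chi_d(Q)}{\omega_Q}.
\]
The second quantity plays the role of $\delta_dh(D)$ in \cite{AD}. Let $P(n)$ be the largest prime factor of $n$, with $P(1)=1$.

\begin{theorem}\label{thm:1}
For all such $D,d$ and all $m\ge1$,
\[
\Tr_dj_m(z_D)-\sum_{z_Q\in\mathcal R(1/m)}\chi_d(Q)e(-mz_Q)=-24\sigma_1(m)h_d(D)+O\big(|D|^{\frac{53}{120}+\ep}m^{\frac{87}{128}+\ep}\big).
\]
The factor $|D|^{53/120}$ may be replaced by $P(D)^{1/2}|D|^{5/12}$.
\end{theorem}

With the Kim--Sarnak bound, \cite[Theorem 2.1]{AD} has the exponents $\frac{17}{36}$ and $\frac{167}{192}$. For other heights define
\[
E(Y)=\Tr_dj_m(z_D)+24\sigma_1(m)h_d(D)-\sum_{z_Q\in\mathcal R(Y)}\chi_d(Q)\big(e(-mz_Q)-e(-m\bar z_Q)\big).
\]

\begin{theorem}\label{thm:2}
For $0<Y\ll1/m$ we have
\begin{equation}\label{eq:E1}
E(Y)\ll m|D|^{\frac13}Y^{\frac12}\big(Y^{-\frac16}+|D|^{\frac{13}{120}}m^{\frac{23}{128}}\big)(m|D|/Y)^\ep,
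\end{equation}
and $|D|^{13/120}$ may be replaced by $P(D)^{1/2}|D|^{1/12}$. For $0<Y\le m^{-43/15}|D|^{-14/15}$ we also have
\begin{equation}\label{eq:E2}
E(Y)\ll\big(m^{\frac{98}{33}}|D|^{\frac{65}{66}}Y\big)^{\frac{11}{34}}(m|D|/Y)^\ep.
\end{equation}
\end{theorem}

In \cite[Theorem 2.2]{AD} the second term in the parentheses of \eqref{eq:E1} is $|D|^{5/36}m^{71/192}$. The bound \eqref{eq:E2} beats the first term when $Y>m^{-4}|D|^{-3/2}$. It has the following immediate consequence, known before for $A>3$ and $B>1$.

\begin{corollary}
Fix $A>\frac{98}{33}$, $B>\frac{65}{66}$ and $C>0$, and let $Y=Cm^{-A}|D|^{-B}$. Then $E(Y)\to0$ as $m|D|\to\infty$. In particular, for large $m|D|$ the integer $\Tr_1j_m(z_D)$ is the one nearest to
\[
-24\sigma_1(m)h_1(D)+\sum_{z_Q\in\mathcal R(Y)}\big(e(-mz_Q)-e(-m\bar z_Q)\big).
\]
\end{corollary}

\begin{remark}
The Linnik--Selberg conjecture predicts the exponent $\frac14$ for $|D|$ in Theorem~\ref{thm:1}. The exponent $\frac5{12}$ is what the Weyl bound allows a single Maass form to contribute. We reach $\frac5{12}$ when $P(D)\le|D|^\ep$, but for general $D$ we fall short of it by $\frac1{40}$. For fixed $m$ and $D$ we do not improve the rate $Y^{1/3}$.
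\end{remark}

We write $F\prec G$ if $F\ll_\ep Z^\ep G$ for every $\ep>0$, where $Z$ is the product of the size parameters in the estimate at hand.

\section{From traces to Kloosterman sums}

For $4\mid c$ let
\[
T_m(d,d';c)=\sum_{\substack{b\bmod c\\ b^2\equiv D\,(c)}}\chi_d\Big(\Big[\frac c4,b,\frac{b^2-D}c\Big]\Big)e\Big(\frac{2mb}c\Big).
\]
From \cite[Section 3]{AD} we take the identities
\begin{align}
E(Y)&=\sum_{4\mid c\ge2\sqrt{|D|}/Y}T_m(d,d';c)\sinh\big(4\pi m\sqrt{|D|}/c\big),\label{eq:tail}\\
\sum_{z_Q\in\mathcal R(Y)}\chi_d(Q)e(-m\bar z_Q)&=\frac12\sum_{4\mid c<2\sqrt{|D|}/Y}T_m(d,d';c)\exp\big(-4\pi m\sqrt{|D|}/c\big).\label{eq:head}
\end{align}
For $k=\pm\frac12$ and $4\mid c$ put
\[
S_k(n_1,n_2;c)=\sideset{}{^*}\sum_{u\bmod c}\leg cu\ep_u^{2k}\,e\Big(\frac{n_1\bar u+n_2u}c\Big),
\]
where $\ep_u=1$ or $i$ as $u\equiv1$ or $3\pmod 4$. Let $S_0=S$ be the classical Kloosterman sum. In each case we have the Weil bound (see \cite[Lemma 6.1]{DFI})
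\begin{equation}\label{eq:weil}
S_k(n_1,n_2;c)\ll(n_1,n_2,c)^{1/2}c^{1/2+\ep}.
\end{equation}
The plus-space sum $S^+$ is $e(-\frac18)S_{1/2}$, doubled when $4\,\|\,c$. It is symmetric in the discriminants $n_1,n_2$, and Kohnen's identity \cite[Section 2]{AD20} reads
\begin{equation}\label{eq:kohnen}
\frac{T_m(d,d';c)}{\sqrt c}=\sum_{n\mid(m,c/4)}\leg dn\sqrt{\frac2n}\;\frac{S^+(d',m^2d/n^2;c/n)}{c/n}.
\end{equation}
Define
\[
\mathcal K(n_1,n_2;x)=\sup_{I}\Big|\sum_{4\mid c\in I}\frac{S^+(n_1,n_2;c)}c\Big|,\qquad
\Omega(d)=\min\big(|d|^{\frac{23}{120}},\,P(d)^{\frac14}|d|^{\frac16}\big),
\]
where $I$ runs over the subintervals of $[x,2x]$.

\begin{theorem}\label{thm:K}
Let $n_i=d_iv_i^2$, where $d_1,d_2$ are fundamental discriminants of opposite signs. Put $v=v_1v_2$ and $\Delta=|n_1n_2|$. For $x\ge1$,
\begin{equation}\label{eq:K1}
\mathcal K(n_1,n_2;x)\prec\big(1+\sqrt\Delta/x\big)^5\big(x^{\frac16}+\Omega(d_1)\Omega(d_2)v^{\frac{23}{128}}\big).
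\end{equation}
For $x\ge\Delta^{43/30}$,
\begin{equation}\label{eq:K2}
\mathcal K(n_1,n_2;x)\prec x^{\frac3{17}}\Delta^{-\frac1{51}}.
\end{equation}
\end{theorem}

Replacing $(x,v,\Delta)$ by $(x/n,v/n,\Delta/n^2)$ preserves the condition $x\ge\Delta^{43/30}$ and does not increase either bound. We use this observation twice.

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
Write $d'=d_0w^2$ with $d_0$ fundamental. By \eqref{eq:kohnen} and the observation, the sums of $T_m(d,d';c)/\sqrt c$ over subintervals of $[x,2x]$ satisfy \eqref{eq:K1} and \eqref{eq:K2} with $\Delta=m^2|D|$ and $v=mw$. Since $\frac{23}{128}<\frac13$,
\[
\Omega(d)\Omega(d_0)w^{\frac{23}{128}}\le\Omega^*:=\min\big(|D|^{\frac{23}{120}},P(D)^{\frac12}|D|^{\frac16}\big).
\]
Put $x=2\sqrt{|D|}/Y\gg\sqrt\Delta$. Partial summation on dyadic blocks in \eqref{eq:tail} gives
\[
E(Y)\prec\Delta^{\frac12}x^{-\frac12}\big(x^{\frac16}+\Omega^*m^{\frac{23}{128}}\big),
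\]
and also $E(Y)\prec\Delta^{49/102}x^{-11/34}$ if $x\ge\Delta^{43/30}$. This is Theorem~\ref{thm:2}.

For $Y=1/m$ the first bound is $\prec\Delta^{1/4}\Omega^*m^{23/128}$. The same bound holds for \eqref{eq:head}, where the exponential absorbs the factor $(1+\sqrt\Delta/x)^5$ on each dyadic block. Theorem~\ref{thm:1} follows.
\end{proof}

\section{The Kuznetsov formula and two new estimates}

Let $\{u_j\}$ be an orthonormal Hecke basis of the Maass cusp forms of weight $\frac12$ in the plus space for $\Gamma_0(4)$. In any weight $k$ we write Fourier expansions as
\[
u(z)=\sum_{n\neq0}\rho_u(n)W_{\frac k2\sgn n,\,ir_u}(4\pi|n|y)e(nx).
\]
The Shimura lifts $\phi_j$ of the $u_j$ are distinct Hecke--Maass cusp forms for $\SL_2(\Z)$, with spectral parameters $2r_j$ and Hecke eigenvalues $\lambda_j(n)$ \cite{BM}. Hence $r_j>1$, and $O(R^2)$ of the $r_j$ are below $R$. Put
\[
b_j(n)=|n|^{\frac12}r_j^{\frac14\sgn n}e^{-\pi r_j/2}\rho_j(n),\qquad
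\Psi_d(v;\lambda)=\sum_{\ell\mid v}\frac{\mu(\ell)}{\sqrt\ell}\leg d\ell\lambda(v/\ell).
\]
For fundamental $d$ we have $b_j(dv^2)=b_j(d)\Psi_d(v;\lambda_j)$. Let $\tau_r(n)=\sum_{ab=n}(a/b)^{2ir}$. Inside $L$-functions, $\chi_d$ denotes the Kronecker symbol.

\begin{theorem}[{\cite[Theorem 4.2]{AD}}]\label{thm:KTF}
Let $n_i=d_iv_i^2$ with $d_1>0>d_2$ fundamental. For $\varphi\in C_c^\infty(0,\infty)$ put $\check\varphi(r)=2\cosh(\pi r)\int_0^\infty K_{2ir}(u)\varphi(u)\frac{du}u$. Then
\begin{multline*}
\sum_{4\mid c}\frac{S^+(n_1,n_2;c)}c\varphi\Big(\frac{4\pi\sqrt{|n_1n_2|}}c\Big)=6\sqrt{|n_1n_2|}\sum_j\frac{\ov{\rho_j(n_1)}\rho_j(n_2)}{\cosh\pi r_j}\check\varphi(r_j)\\
+\frac12\int_{\mathbb R}\Big|\frac{d_2}{d_1}\Big|^{ir}\frac{L(\frac12-2ir,\chi_{d_1})L(\frac12+2ir,\chi_{d_2})\Psi_{d_1}(v_1;\tau_r)\Psi_{d_2}(v_2;\tau_r)}{|\zeta(1+4ir)|^2\cosh(\pi r)|\Gamma(\frac14+ir)\Gamma(\frac34-ir)|}\check\varphi(r)\,dr.
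\end{multline*}
\end{theorem}

Our mean value estimates start from the following form of Bessel's inequality. It is proved in the appendix.

\begin{lemma}\label{lem:B}
Let $k\in\{0,\pm\frac12\}$ and $R\ge1$. There are smooth functions $V_\pm$, depending only on $k$ and $R$, with
\[
X^iV_\pm^{(i)}(X)\ll_i\mathcal V(X):=\min\big(X/R^2,\ R/\sqrt X\big),
\]
for which the following holds. Let $u$ run over an orthonormal set of Maass cusp forms of weight $k$ for $\Gamma_0(N)$. If $k=\pm\frac12$, assume that $4\mid N$ and that the multiplier is the theta multiplier or its conjugate, respectively. Then for $n\ge1$,
\[
\sum_{R\le1+|r_u|\le3R}n|\rho_u(n)|^2R^ke^{-\pi|r_u|}\ll R^2+R|\mathcal S(N)|,
\]
where
\[
\mathcal S(N)=\sum_\pm\sum_{N\mid c}\frac{S_k(n,n;c)}c\,e\Big(\pm\frac{2n}c\Big)V_\pm\Big(\frac nc\Big).
\]
\end{lemma}

With \eqref{eq:weil}, the case $k=0$, $(n,N)=1$ gives the familiar bound
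\begin{equation}\label{eq:dens}
\sum_{|r_u|\le R}n|\rho_u(n)|^2e^{-\pi|r_u|}\prec R^2+n^{1/2}/N.
\end{equation}

For a sequence $F_j$ put $\|F\|_p=(R^{-2}\sum_{R\le r_j<2R}|F_j|^p)^{1/p}$. For fundamental $d$, any $n\neq0$, and $\Psi_j=\Psi_d(v;\lambda_j)$, the following estimates are known:
\begin{gather}
\|b(d)\|_6\prec|d|^{1/6},\qquad\|b(d)\|_4\prec(1+|d|/R)^{1/4},\label{eq:64}\\
\|b(n)\|_2\prec1+|n|^{1/4}/R,\label{eq:2}\\
\|\Psi\|_\infty\prec v^{7/64},\qquad\|\Psi\|_2\prec1+v^{1/4}/R.\label{eq:Psi}
\end{gather}
Indeed, $|b_j(d)|^2\asymp L(\frac12,\phi_j\times\chi_d)/L(1,\mathrm{sym}^2\phi_j)$ by \cite{BM}, and $L(1,\mathrm{sym}^2\phi_j)^{\pm1}\prec1$. So the first bound in \eqref{eq:64} is Young's cubic moment (\cite{Yo}, with \cite[Appendix A]{AD20} for even $d$). The second follows from the spectral large sieve, as the approximate functional equation has length $|d|R$. The bound \eqref{eq:2} is \cite[Theorem 5.3]{AD}. Finally, \eqref{eq:Psi} follows from \cite{KS} and from \eqref{eq:dens} with $N=1$.

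The next two theorems are the new ingredients. They are proved in Sections~\ref{sec:M} and~\ref{sec:W}.

\begin{theorem}\label{thm:M}
For a fundamental discriminant $d$ and $R\ge1$,
\[
\sum_{R\le r_j<2R}|b_j(d)|^2\prec R^2+\min\big(|d|^{\frac5{12}}R^{\frac13},\ P(d)^{\frac12}|d|^{\frac13}R^{\frac23}\big).
\]
\end{theorem}

The sum is also $\prec|d|^{1/3}R^2$ by \eqref{eq:64}, and $(|d|^{1/3}R^2)^{2/5}(|d|^{5/12}R^{1/3})^{3/5}=|d|^{23/60}R$. Therefore
\begin{equation}\label{eq:Om}
\|b(d)\|_2\prec1+\Omega(d)R^{-1/2}.
\end{equation}

\begin{theorem}\label{thm:W}
Let $\chi$ be any function bounded by $1$ on the $\SL_2(\Z)$-classes of positive definite forms of discriminant $-\Delta$. Suppose that $\Delta^{43/30}\ll x\ll\Delta^2$ and $T\asymp x^{6/17}\Delta^{-2/51}$. Then for every interval $I\subset[x,x+x/T]$,
\[
\mathcal W:=\sum_{a\in I}\ \sum_{\substack{b\bmod2a\\b^2\equiv-\Delta\,(4a)}}\chi([a,b,*])\,e\Big(\frac b{2a}\Big)\prec(xT)^{1/2}.
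\]
\end{theorem}

\section{Proof of Theorem \ref{thm:K}}

By symmetry assume that $|d_2|\le|d_1|$. We first reduce to $v_1=1$. For any $\lambda$ satisfying the Hecke relations we have $\lambda(e)=\sum_{\ell\mid e}\leg{d_2}\ell\ell^{-1/2}\Psi_{d_2}(e/\ell;\lambda)$. Hence
\[
\Psi_{d_1}(v_1;\lambda)\Psi_{d_2}(v_2;\lambda)=\sum_{g\mid v}\kappa_g\Psi_{d_2}(g;\lambda),
\]
with real coefficients $\kappa_g\ll v^\ep$ that do not depend on $\lambda$. So the left side of Theorem~\ref{thm:KTF} for the pair $(n_1,n_2)$ is the same linear combination of those for the pairs $(d_1,d_2g^2)$. As $\varphi$ is arbitrary,
\[
\mathcal K(n_1,n_2;x)\le\sum_{g\mid v}|\kappa_g|\,\mathcal K(d_1,d_2g^2;xg/v).
\]
By the observation after Theorem~\ref{thm:K}, we may assume that $n_1=d_1$ and $n_2=d_2v^2$. Write $\Omega=\Omega(d_1)\Omega(d_2)$, and note that $\Omega\ge|d_1d_2|^{1/6}$.

\begin{lemma}\label{lem:G}
For $R\ge1$ we have $G:=R^{1/2}\|b(d_1)b(d_2v^2)\|_1\prec R^{1/2}+\Omega v^{23/128}$.
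\end{lemma}

\begin{proof}
By \eqref{eq:Psi} and \eqref{eq:Om}, $G\prec v^{7/64}(R^{1/2}+\Omega)$. This suffices if $R\le|d_1d_2|^{1/3}v^{9/64}$, so assume that $R$ is larger. Then \eqref{eq:2} gives
\begin{equation}\label{eq:G1}
G\prec R^{1/2}+|d_2|^{1/4}v^{1/2}R^{-1/2}.
\end{equation}
H\"older's inequality with exponents $4,4,2$, together with \eqref{eq:64} and \eqref{eq:Psi}, gives
\[
G\prec R^{1/2}\|b(d_1)\|_4\|b(d_2)\|_4+|d_1d_2|^{1/6}v^{1/4}R^{-1/2}.
\]
The last term is at most $v^{23/128}$. If $R\ge|d_1|$ the first term is $\prec R^{1/2}$. Otherwise it is $\prec R^{1/4}|d_1|^{1/4}|d_2|^{1/12}$, because $R\ge|d_2|^{2/3}$. In that case we compare with \eqref{eq:G1}, using
\[
\big(R^{\frac14}|d_1|^{\frac14}|d_2|^{\frac1{12}}\big)^{\frac23}\big(|d_2|^{\frac14}v^{\frac12}R^{-\frac12}\big)^{\frac13}\le|d_1d_2|^{\frac16}v^{\frac16}\le\Omega v^{\frac{23}{128}}.\qedhere
\]
\end{proof}

Let $I\subset[x,2x]$ and $1\le T\le x$. Choose $\varphi$ so that $\varphi(4\pi\sqrt\Delta/c)$ equals $1$ for $c\in I$ and falls monotonically to $0$ within distance $x/2T$ of $I$. We can arrange that $\int|(u\partial_u)^2\varphi|\frac{du}u\ll T$. With $U=1+8\pi\sqrt\Delta/x$ we claim that
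\begin{equation}\label{eq:phi}
\check\varphi(r)\prec U^5(1+|r|)^{-3/2}\min(1,T/|r|).
\end{equation}
For $|r|\le U^2$ this follows from $\cosh(\pi r)K_{2ir}(u)\ll1+|\log u|$. For $|r|>U^2$, the power series of $I_{\pm2ir}$ writes $\cosh(\pi r)K_{2ir}(u)$ as a sum of terms $u^{2l\pm2ir}$, $l\ge0$, with coefficients $O(|r|^{-1/2-l}/l!)$. One or two integrations by parts give $\int\varphi(u)u^{2l\pm2ir}\frac{du}u\ll U^{2l}\min(1/|r|,T/r^2)$, and \eqref{eq:phi} follows.

Now apply Theorem~\ref{thm:KTF}. Young's bound $L(\frac12+it,\chi_d)\prec(|d|(1+|t|))^{1/6}$ shows that the integral is $\prec U^5|d_1d_2|^{1/6}$. The cusp forms with $R\le r_j<2R$ contribute $\prec U^5G\min(1,T/R)$. Summing over dyadic $R$ by Lemma~\ref{lem:G}, we get
\begin{equation}\label{eq:smooth}
\sum_{4\mid c}\frac{S^+(n_1,n_2;c)}c\varphi\Big(\frac{4\pi\sqrt\Delta}c\Big)\prec U^5\big(T^{1/2}+\Omega v^{23/128}\big).
\end{equation}

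For $T=x^{1/3}$ the terms with $c\notin I$ are $\prec x^{1/6}$ by \eqref{eq:weil}. This proves \eqref{eq:K1}. For $x\ge\Delta^{43/30}$ we have $\Omega v^{23/128}\le\Delta^{23/120}\le x^{3/17}\Delta^{-1/51}$. So \eqref{eq:K2} follows from \eqref{eq:K1} when $x\ge\Delta^2$. In the remaining range take $T=x^{6/17}\Delta^{-2/51}$. By \eqref{eq:kohnen},
\[
S^+(d_1,d_2v^2;c)/c=T_1(d_1,d_2v^2;c)/\sqrt{2c}.
\]
Partial summation and Theorem~\ref{thm:W}, with $a=c/4$ and $\chi=\chi_{d_1}$, show that the terms with $c\notin I$ are $\prec T^{1/2}$. With \eqref{eq:smooth} this proves \eqref{eq:K2}.\qed

\section{A sum of Kloosterman fractions}

The next estimate is needed for Theorem~\ref{thm:M}. It matters that the term $n^{1/2}$ does not involve $\delta$.

\begin{proposition}\label{prop:P}
Fix $W\in C_c^\infty(0,\infty)$. Let $q$ be squarefree, $\{\alpha,\beta\}=\{1,q\}$, $n\ge1$, $0<|\delta|\le q^{1/2}$ and $(n\delta,q)=1$. Let $A,B\gg1$ and $\Xi=n|\delta|/(qAB)$. Then
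\begin{multline*}
\mathcal P:=\sum_{(\alpha a,\beta b)=1}W\Big(\frac aA\Big)W\Big(\frac bB\Big)e\Big(\frac{n\delta\,\ov{\alpha a}}{\beta b}\Big)\\
\prec\frac A\beta+\frac B{\alpha(1+\Xi)}+\big(1+\Xi^{-\frac14}\big)(AB)^{\frac12}\big(q(1+\Xi)+n^{\frac12}\big)^{\frac12}.
\end{multline*}
\end{proposition}

\begin{proof}
We may take $\delta>0$. Put $Z=qnAB$ and $H_0=\beta B/A$.

Suppose first that $H_0>Z^\ep q(1+\Xi)$. Use
\[
\frac{\ov{\alpha a}}{\beta b}\equiv-\frac{\ov{\beta b}}{\alpha a}+\frac1{qab}\pmod1
\]
and apply Poisson summation in $b$ modulo $\alpha a$. Since $B/(\alpha A)>Z^\ep(1+\Xi)$, the nonzero frequencies are negligible. The zero frequency is $B/(\alpha a)$ times a Ramanujan sum of size at most $(n\delta,a)$, times an integral that is $O(1/(1+\Xi))$. This gives the second term.

Now let $H_0\le Z^\ep q(1+\Xi)$. With $\gamma=\beta b\sqrt\alpha$, Poisson summation in $a$ gives
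\[
\mathcal P=A\sqrt\alpha\sum_{(b,\alpha)=1}\ \sum_{h\in\Z}W\Big(\frac bB\Big)\widehat W\Big(\frac{hA}{\beta b}\Big)\frac{S(n\delta\bar\alpha,h;\beta b)}\gamma .
\]
The term $h=0$ is $\prec A/\beta$. Split the rest smoothly into ranges $\pm h\asymp H$. Only $H\prec H_0$ matters. On such a range $y=4\pi\sqrt{n\delta|h|}/\gamma$ has size $\xi=(\Xi H/H_0)^{1/2}$. By Mellin inversion we may take the weight to be $W_1(|h|/H)\varphi(y)$, where $W_1$ and $\varphi(\xi\,\cdot)$ have fixed compact support in $(0,\infty)$ and derivatives $\prec1$.

These are the Kloosterman sums of modulus $\gamma$ for $\Gamma_0(q)$, attached to the cusps $\infty,\infty$ if $\alpha=1$ and to $\infty,0$ if $\alpha=q$. We use three standard facts, with $U=1+\xi$.
\begin{itemize}
\item Kuznetsov's formula \cite[Theorem 1]{DI} turns the sum over $b$ into $\sum_f\varphi^\pm(t_f)\ov{\varrho_f(n\delta)}\varrho_f'(h)$. Here $f$ runs over the Maass, holomorphic and Eisenstein spectrum, and $t_f$ is the spectral parameter or the weight. The $\varrho_f,\varrho'_f$ are the Fourier coefficients at the two cusps, with the gamma factors absorbed.
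\item We have $\varphi^\pm(t_f)\prec(1+\xi^{-1/2})/U$, with rapid decay for $|t_f|>Z^\ep U$ \cite[Lemma 7.1]{DI}, \cite[Lemma 1]{BHM}. The term $\xi^{-1/2}$ accounts for exceptional eigenvalues, by Selberg's bound.
\item At either cusp, $\sum_{|t_f|\le U}|\sum_{h\le M}a_h\varrho_f(h)|^2\prec(U^2+M/q)\sum|a_h|^2$ \cite[Theorem 2]{DI}.
\end{itemize}

Take the cusp forms to be eigenfunctions of the Hecke operators prime to $q$, of the Fricke involution and, in the Maass case, of $z\mapsto-\bar z$. The Eisenstein series are Hecke eigenfunctions because $q$ is squarefree. Then
\[
|\varrho_f(n\delta)|\le\sum_{e\mid(n,\delta)}|\lambda_f(\delta/e)\varrho_f(n/e)|.
\]
We claim that for $n'\mid n$ and $\delta'\mid\delta$, with sums over $|t_f|\le Z^\ep U$,
\begin{equation}\label{eq:two}
\sum_f|\varrho_f(n')|^2\prec U^2+\frac{n^{1/2}}q,\qquad
\sum_f\Big|\lambda_f(\delta')\sum_{h>0}W_1\Big(\frac hH\Big)\varrho'_f(\pm h)\Big|^2\prec U^2H.
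\end{equation}
For holomorphic forms and Eisenstein series we have $|\lambda_f(e)|\le\sigma_0(e)$. Both bounds then follow from the large sieve, since $H/q\prec(1+\Xi)H/H_0\prec U^2$.

For Maass forms the first bound is \eqref{eq:dens}. In the second, $\varrho'_f(\pm h)$ equals $\varrho_f(h)$ up to a fixed sign. If $H\le q^{1/2}U$, expand $\lambda_f(\delta')\varrho_f(h)=\sum_{e\mid(\delta',h)}\varrho_f(\delta'h/e^2)$ and use the large sieve with $M\ll qU$. If $H>q^{1/2}U$, we use that the entire function
\[
\Big(\frac{\sqrt q}\pi\Big)^s\Gamma\Big(\frac{s+\epsilon_f+it_f}2\Big)\Gamma\Big(\frac{s+\epsilon_f-it_f}2\Big)\sum_{h\ge1}\frac{\varrho_f(h)}{h^s}
\]
is invariant up to sign under $s\mapsto1-s$, where $\epsilon_f\in\{0,1\}$ is the parity. Write the sum over $h$ as a Mellin integral and apply this functional equation. The dual series may be truncated at $H'=Z^\ep qU^2/H$. Moving the contour to $\operatorname{Re}s=\frac12$, where the gamma quotient has modulus $1$, bounds the sum over $h$ by
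\[
H^{1/2}\int_{\mathbb R}\big|\widetilde W_1(\tfrac12+i\tau)\big|\,\Big|\sum_{h\le H'}\varrho_f(h)h^{-\frac12+i\tau}\Big|\,d\tau
\]
plus a negligible error. Since $H'\prec q^{1/2}U$, the previous argument applies. This proves \eqref{eq:two}.

By Cauchy's inequality the range $\pm h\asymp H$ contributes
\[
\prec A\sqrt{\alpha H}\,(1+\xi^{-1/2})\big(U^2+n^{1/2}/q\big)^{1/2}.
\]
This increases with $H$. At $H=H_0$ we have $A\sqrt{\alpha H}=\sqrt{qAB}$ and $\xi^2=\Xi$, which gives the last term of the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:M}}\label{sec:M}

Put $n=|d|$, which we may assume large, and $k=\frac12\sgn d$. Call the sum to be estimated $\mathcal M$. If $d<0$ we replace each $u_j$ by its complex conjugate, which has weight $-\frac12$. Divided by $[\Gamma_0(4):\Gamma_0(4N)]^{1/2}$, the $u_j$ are orthonormal for $\Gamma_0(4N)$. So Lemma~\ref{lem:B} gives, for every $N\ge1$,
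\begin{equation}\label{eq:raise}
\mathcal M\prec N\big(R^2+R|\mathcal S(4N)|\big).
\end{equation}
By \eqref{eq:2} we may assume that $R\le n^{1/4}$.

\subsection*{Levels dividing $n$}
Let $N\mid n$ be odd, hence squarefree. If $p\mid N$ and $p\,\|\,c$, then $S_k(n,n;c)$ has the factor $\sum_{u\bmod p}\leg up=0$. Thus only multiples $c$ of $N^2$ contribute, and \eqref{eq:weil} gives $\mathcal S(4N)\prec N^{-3/2}n^{1/2}/R$. Hence $\mathcal M\prec NR^2+(n/N)^{1/2}$. We can choose $N$ between $N_0/(8P(n))$ and $N_0=n^{1/3}R^{-4/3}$. This gives the second bound of the theorem.

\subsection*{Prime levels}
Define $L$ by $L^3R^2=n^{1/2}$, so that the first bound reads $\mathcal M\prec(n/L)^{1/2}$. By \eqref{eq:2} we may assume that $L\ge n^\ep$. Let $\ell$ run over the primes in $(L,2L]$ that do not divide $2n$. There are $\gg L/\log L$ of them. Average \eqref{eq:raise} over $N=\ell$. Since $LR^2\le(n/L)^{1/2}$, it suffices to prove that
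\begin{equation}\label{eq:goal}
R\sum_\ell|\mathcal S(4\ell)|\prec(n/L)^{1/2}.
\end{equation}

Write $c=fs$, where $4\mid f\mid(2n)^\infty$ and $(s,2n)=1$. By quadratic reciprocity, $S_k(n,n;c)$ is the product of two sums. The first is a sum modulo $f$, which is bounded by $f$ and depends only on $s\bmod f$. The second is the Sali\'e sum (see \cite{Iw})
\[
\sum_{u\bmod s}\leg us e\Big(\frac{n\bar f(u+\bar u)}s\Big)=\ep_s\sqrt s\leg{nf}s\sum_{y^2\equiv1\,(s)}e\Big(\frac{2n\bar fy}s\Big).
\]
The roots $y$ correspond to the coprime factorizations $s=ab$, through $y\equiv\mp1\ (a)$ and $y\equiv\pm1\ (b)$. Using $1/c\equiv\bar f/s+\bar s/f\pmod1$ we obtain
\begin{equation}\label{eq:salie}
\frac{S_k(n,n;c)}c\,e\Big(\pm\frac{2n}c\Big)=\frac{\omega(s)}{\sqrt s}\leg ns\sum_{\substack{ab=s\\(a,b)=1}}e\Big(\pm\frac{4n\,\ov{fa}}b\Big).
\end{equation}
Here and below $\omega$ denotes a function on $(\Z/f\Z)^\times$ bounded by $1$. The two signs are treated alike, so take the upper one.

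In $\mathcal S(4\ell)$ we have either $(a,b)=(\ell g,h)$ or $(a,b)=(h,\ell g)$. Up to a change of $\omega$, the exponential in \eqref{eq:salie} is then
\[
z_\ell(g,h)=e\Big(\frac{4n\,\ov{\ell g}}{fh}\Big)\qquad\text{or}\qquad z_\ell(g,h)=e\Big(-\frac{4n\,\ov{\ell g}}{fh}+\frac{4n}{f\ell gh}\Big).
\]
We call these the first and second kind. Fix $f$ and the kind, and localize smoothly to $g\asymp G$ and $h\asymp H$. Put $C=fLGH$ and $X=n/C$. The corresponding part of the left side of \eqref{eq:goal} is at most
\[
\Sigma=\frac{R\,\mathcal V(X)}{(LGH)^{1/2}}|\mathcal B|,\qquad
\mathcal B=\sum_{(\ell g,h)=1}\alpha_\ell\,\omega(\ell gh)\leg n{gh}F\Big(\frac\ell L,\frac gG,\frac hH\Big)z_\ell(g,h),
\]
where $|\alpha_\ell|\le1$ and $F$ is smooth and compactly supported, with bounded derivatives. There are $O((nC)^\ep)$ triples $(f,G,H)$ with $C$ in a given dyadic range. So \eqref{eq:goal} will follow from
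\begin{equation}\label{eq:piece}
\Sigma\prec(n/L)^{1/2}\min(1,X/R^2)^{1/4}.
\end{equation}
Let $\kappa=1$ for the first kind and $\kappa=1+X$ for the second.

\subsection*{The case $f\kappa H<L$}
Let $n_0$ be the product of the primes dividing $n$ but not $f$. Since $d$ is fundamental and $f\ll L\le n^{1/6}$, we have $n_0\ge n/8f>1$. Fix $\ell$, $h$ and the class of $g$ modulo $2f$. The summand is then $\leg g{n_0}e(\pm4n\ov{f\ell g}/h)$ times a weight of total variation $O(\kappa)$.

Complete the sum modulo $n_0h$. Each complete sum is a Gauss sum times a Kloosterman sum. It is $\prec(n_0h)^{1/2}$ because $(h,2n)=1$, and it vanishes at frequency zero. Hence $\mathcal B\prec LH\cdot f\kappa(nH)^{1/2}$. As $LGH=n/(fX)$, we get
\[
\Sigma\prec R\,\mathcal V(X)X^{1/2}L(f\kappa H)^{3/2}\le R^2L^{5/2}\min(1,X/R^2)^{3/2}.
\]
This gives \eqref{eq:piece}, because $R^2L^{5/2}=(n/L)^{1/2}$.

\subsection*{The case $f\kappa H\ge L$}
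Separate the variables in $F$ by Mellin inversion, and sort $\ell$ into classes modulo $f$. Apply Cauchy's inequality with $g$, $h$ and the class outside. By positivity we may extend the outer sum to all coprime $g,h$, weighted by a smooth majorant $W(g/G)W(h/H)$. For the new pairs we read $\bar g$ in $z_\ell$ as a fixed inverse of $g$ modulo $h$. We put $z_\ell=0$ if $\ell\mid h$.

If $\ell_2-\ell_1=f\delta\neq0$ and $q=\ell_1\ell_2$, then for $(qg,h)=1$,
\[
z_{\ell_1}\ov{z_{\ell_2}}=e\Big(\frac{4n\delta\,\ov{qg}}h\Big)\qquad\text{or}\qquad z_{\ell_1}\ov{z_{\ell_2}}=e\Big(\frac{4n\delta\,\bar h}{qg}\Big),
\]
according to the kind. The sum over $g,h$ is therefore a sum $\mathcal P$ as in Proposition~\ref{prop:P}, with $4n$ in place of $n$ and $\Xi\asymp Xf|\delta|/L$. Including the diagonal, we have
\[
\frac{|\mathcal B|^2}{LGH}\ll\frac CL+f\sum_{0<|\delta|\le L/f}\max_{\ell_2-\ell_1=f\delta}|\mathcal P|.
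\]
The first two terms of Proposition~\ref{prop:P} are at most $G+H/q$ for the first kind, and $H/q+G/(1+\Xi)$ for the second. In both cases they contribute $\prec C/(f\kappa H)+C/L\ll C/L$. The third term then gives
\[
\Sigma^2\prec R^2\mathcal V(X)^2\big(1+X^{-\frac14}\big)\Big(\frac CL+L^{\frac32}(C+n)^{\frac12}+(LC)^{\frac12}n^{\frac14}\Big),\qquad C=\frac nX.
\]
At $X=R^2$ the right side is
\[
\ll\frac nL+R^2L^{\frac32}n^{\frac12}+RL^{\frac12}n^{\frac34}\ll\frac nL,
\]
by the choice of $L$. It decreases for $X\ge R^2$, and for $X\le R^2$ it is $\ll(n/L)(X/R^2)^{3/4}$. This proves \eqref{eq:piece} and the theorem.\qed

\section{Proof of Theorem \ref{thm:W}}\label{sec:W}

We may assume that $\Delta$ is large. Put
\[
J=\sqrt{\Delta T},\quad M=\sqrt{xT/J},\quad H=M/T,\quad N=(M^2/T)^{1/7},\quad K=H/N,\quad C=KM,\quad\rho=J/T^2.
\]
Then $C=N^6$ and $x/T=JH^2=\rho M^2$. If $x\asymp\Delta^\sigma$ with $\frac{43}{30}\le\sigma\le2$, then
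\[
N\asymp\Delta^{\frac{12\sigma-7}{102}},\qquad K\asymp\Delta^{\frac{24\sigma-31}{204}},\qquad\rho\asymp\Delta^{\frac{19-18\sigma}{34}}.
\]
In particular $N,K\ge1\ge\rho$, and
\[
K^{-1}\ll\Delta^{\frac{\sigma-2}{34}}\asymp\rho^{-\frac16}N^{-\frac12}\asymp T^{\frac32}x^{-\frac12}.
\]
So it suffices to show that
\begin{equation}\label{eq:Wgoal}
\mathcal W\prec\frac xT\big(K^{-1}+\rho^{-1/6}N^{-1/2}\big).
\end{equation}
The number $r(k)$ of $\beta\bmod2k$ with $\beta^2\equiv-\Delta\ (4k)$ is $\ll k^\ep s$, where $s^2$ is the largest square dividing $(k,\Delta)$. Hence $\sum_{k\le y}r(k)\prec y$.

\subsection*{A change of variables}
Let $Q=[a,b,*]$ and $\theta=b/2a$. Given a reduced fraction $\alpha/c$, choose $\gamma=\left(\begin{smallmatrix}-\alpha&*\\c&u\end{smallmatrix}\right)\in\SL_2(\Z)$ and write $Q\circ\gamma=[k,\beta,*]$. Fix representatives for $b\bmod2a$ and $\beta\bmod2k$. Then $(a,b,\alpha/c)\mapsto(k,\beta,u/c)$ is a bijection, since $\gamma^{-1}$ reverses it. It preserves $\chi$, and $\alpha\equiv-\bar u\pmod c$. With $t=u-c\beta/2k$, completing the square gives
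\begin{equation}\label{eq:cv}
k=a(c\theta-\alpha)^2+\frac{\Delta c^2}{4a},\qquad a=kt^2+\frac{\Delta c^2}{4k},\qquad a|c\theta-\alpha|=k|t|.
\end{equation}

\subsection*{Roots close to a fraction with small denominator}
The points $(c/M,\,M(c\theta-\alpha))$ with $(\alpha,c)\in\Z^2$ form a lattice of determinant $1$. Let $\lambda(\theta)\in[1/M,1]$ be its minimum in the sup norm. We claim that for $0<\eta\le1$,
\begin{equation}\label{eq:thin}
\#\{(a,b):a\in I,\ \lambda(b/2a)\le\eta\}\prec\eta x/T.
\end{equation}
A shortest vector gives a reduced fraction with $c\le\eta M$ and $|c\theta-\alpha|\le\eta/M$. By \eqref{eq:cv},
\[
k\ll\eta^2J,\qquad|t|\le t_0:=2\eta HJ/k,\qquad c^2=4kM^2/J+O(\eta^2M^2/T).
\]
Fix $(k,\beta)$. Then $c$ takes $\ll1+\eta^2H(J/k)^{1/2}\ll t_0$ values. The point $(c,t)$ lies in the region
\[
c>0,\qquad|t|\le t_0,\qquad kt^2+\Delta c^2/4k\in I,
\]
whose area is $\ll t_0(kx/\Delta)^{1/2}/T\ll t_0H$. Each section of this region with $c$ fixed consists of at most two intervals, and each section with $t$ fixed is one interval. So the number of pairs $(c,u)$ is $\ll t_0+t_0H\ll\eta x/(Tk)$. Summing over $(k,\beta)$ proves \eqref{eq:thin}.

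\subsection*{Overlapping Farey arcs}
Let $n(\theta)$ count the reduced fractions with $C<c\le2C$ and $|\theta-\alpha/c|\le M^{-2}$. These are the primitive points of the lattice above in the trapezoid $K<y_1\le2K$, $|y_2|\le y_1$, which has area $3K^2$. For $g\le2K/\lambda$, the lattice points in the trapezoid that are divisible by $g$ number $3K^2/g^2+O(K/(g\lambda))$. For larger $g$ there are none. M\"obius inversion gives
\[
n(\theta)=\frac{3K^2}{\zeta(2)}+O\Big(\frac{K\log x}{\lambda(\theta)}\Big).
\]
By \eqref{eq:thin} we have $\sum_{(a,b)}1/\lambda(b/2a)\prec x/T$. We may therefore insert the weight $\zeta(2)n(\theta)/(3K^2)$ in $\mathcal W$, and replace $e(\theta)$ by $e(\alpha/c)=e(-\bar u/c)$, at a total cost $\prec x/(TK)$.

Now pass to the variables $(k,\beta,u/c)$. By \eqref{eq:cv} they satisfy
\begin{equation}\label{eq:k}
k=\frac{\Delta c^2}{4x}\big(1+O(1/T)\big)\asymp K^2J,
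\end{equation}
and $|t|\le A_0N$ for a constant $A_0$. For fixed $(k,\beta,c)$ the value of $\chi$ is fixed. The conditions $a\in I$ and $k|t|\le acM^{-2}$ confine $u$ to a union of $O(1)$ intervals. For $u\bmod c$ put
\[
G(c,u)=\max_{I'}\Big|\sum_{\substack{j\in I'\\(u+j,c)=1}}e\Big(\frac{\ov{u+j}}c\Big)\Big|,
\]
where $I'$ runs over the intervals within distance $(A_0+1)N$ of $0$. Let $\nu(c,u)$ count the $(k,\beta)$ that satisfy \eqref{eq:k} and have $c\beta/2k$ within $N$ of $u$ modulo $c$. Then
\begin{equation}\label{eq:nuG}
\mathcal W\prec\frac x{TK}+\frac1{K^2N}\sum_{C<c\le2C}\ \sum_{u\bmod c}\nu(c,u)G(c,u).
\end{equation}
We shall prove that
\begin{equation}\label{eq:moments}
\sum_{c,u}G(c,u)^6\prec C^2N^3,\qquad\sum_{c,u}\nu(c,u)^2\prec K^2x/T=\rho C^2.
\end{equation}
As $\nu^{6/5}\le\nu^2$, H\"older's inequality then bounds the double sum in \eqref{eq:nuG} by $(K^2x/T)\rho^{-1/6}N^{1/2}$. This gives \eqref{eq:Wgoal}.

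\subsection*{The sixth moment}
Detect the interval $I'$ by additive characters and expand the sixth power. We obtain
\[
\sum_{c,u}G(c,u)^6\prec\sum_{j_1,\dots,j_6\ll N}\ \sum_{c\le2C}\Big|\sum_{u\bmod c}e\Big(\frac1c\sum_{i=1}^6(-1)^i\,\ov{u+j_i}\Big)\Big|,
\]
where all $u+j_i$ are prime to $c$. There are $O(N^3)$ tuples in which every entry is repeated, and they contribute $O(C^2N^3)$.

In any other tuple some entry, say $j_1$, has $\Pi=\prod_{i>1}(j_1-j_i)\ne0$. For $p\nmid\Pi$ the rational function in the exponent has a simple pole modulo $p$. The sum modulo $p$ is then $O(p^{1/2})$ by Weil's theorem. Write $c=c_1c_2$ with $c_1$ squarefree, $c_2$ powerful and $(c_1,c_2)=1$. The inner sum is $\prec c_1^{1/2}(c_1,\Pi)^{1/2}c_2$, and its sum over $c$ is $\prec C^{3/2}\sum_{c_2\le2C}c_2^{-1/2}\prec C^{3/2}$. Since $C^{3/2}N^6=C^2N^3$, the first bound in \eqref{eq:moments} follows.

\subsection*{The spacing of the CM points}
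The sum $\sum\nu^2$ counts pairs of forms $Q_i=[k_i,\beta_i,*]$, up to simultaneous translation, with
\begin{equation}\label{eq:pair}
k_i\asymp K^2J,\qquad\frac{k_2}{k_1}=1+O\Big(\frac1T\Big),\qquad\frac{\beta_1}{2k_1}-\frac{\beta_2}{2k_2}\ll\frac NC=\frac1{K^2T}.
\end{equation}
Each pair occurs for $O(NC/T)=O(H^2)$ values of $(c,u)$. So it suffices to show that there are $\prec K^2J$ pairs. This is clear for the pairs with $Q_1=Q_2$.

For the other pairs, the two CM points have height $\asymp K^{-2}T^{-1/2}$. By \eqref{eq:pair} their hyperbolic distance $\delta$ is $O(T^{-1/2})$. Hence
\[
n=\disc(Q_1-Q_2)=2\Delta(\cosh\delta-1)
\]
is a positive integer with $n\ll\Delta/T$. The pair is a representation of the nondegenerate binary form $[-\Delta,-2\Delta-n,-\Delta]$ by the ternary form $\disc$. By the bound of Venkov and Pall \cite[Proposition 3.4]{ELMV}, such pairs fall into $\prec s_n$ classes under $\SL_2(\Z)$, where $s_n^2$ is the largest square dividing $(n,\Delta)$.

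Fix one class, represented by $(Q_1,Q_2)$. Its members up to translation arise from primitive vectors $\mathbf h\in\Z^2$, with $k_i=Q_i(\mathbf h)$. In suitable real coordinates of determinant $1$,
\[
Q_1=\tfrac12\sqrt\Delta\,(y_1^2+y_2^2),\qquad Q_2=\tfrac12\sqrt\Delta\,(e^\delta y_1^2+e^{-\delta}y_2^2).
\]
Thus $Q_2/Q_1=\cosh\delta+\sinh\delta\cos2\phi$, where $\phi$ is the polar angle. The first two conditions in \eqref{eq:pair} confine $\mathbf h$ to $O(1)$ convex sectors with vertex $0$ and angle $O(1/(T\delta))$. Their area is
\[
\ll\frac{K^2J}{\sqrt\Delta\,T\delta}\asymp\frac{K^2J}{T\sqrt n},
\]
and this last quantity is $\gg K^2\ge1$. A convex set of area $A$ that contains $0$ contains $O(1+A)$ primitive vectors. So the number of pairs with $Q_1\neq Q_2$ is
\[
\prec\frac{K^2J}T\sum_{n\ll\Delta/T}\frac{s_n}{\sqrt n}\prec K^2J\,\frac{\sqrt\Delta}{T^{3/2}}=\rho K^2J\le K^2J.
\]
This completes the proof of \eqref{eq:moments} and of the theorem.\qed

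\appendix
\section{Proof of Lemma \ref{lem:B}}

We use Selberg's Poincar\'e series, as in \cite{Ku,Du88}. Let $\nu$ be the multiplier and $s=2+it$, and put
\[
\mathcal U(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}\ov{\nu(\gamma)}\Big(\frac{cz+d}{|cz+d|}\Big)^{-k}(\operatorname{Im}\gamma z)^se(n\gamma z).
\]
Unfolding gives
\[
\langle\mathcal U,u\rangle=\ov{\rho_u(n)}(4\pi n)^{1-s}\,\frac{\Gamma(s-\frac12+ir_u)\Gamma(s-\frac12-ir_u)}{\Gamma(s-\frac k2)}.
\]
We also unfold $\|\mathcal U\|^2$, substituting $cz+d=e^{v+i\phi}$ in the terms with $c>0$. With $X=4\pi n/c$ this gives
\[
(4\pi n)^3\|\mathcal U\|^2=2+\sum_{N\mid c}\frac{S_k(n,n;c)}c\,X^3\int_{\mathbb R}e^{-2itv}\mathcal J(X\cosh v)\,dv,
\]
where
\[
\mathcal J(\xi)=\int_0^\pi\sin^2\phi\;e^{-ik\phi}e^{-\xi(\sin\phi+i\cos\phi)}\,d\phi.
\]
Splitting the last integral at $\pi/2$ shows that $\mathcal J(\xi)=\sum_\pm e^{\pm i\xi}\mathcal J_\pm(\xi)$ with $\mathcal J_\pm^{(l)}(\xi)\ll_l(1+\xi)^{-3-l}$.

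Fix $w(t)=t^2g(t)^2$, where $g$ is real, is positive on $[0,4]$, and has Fourier transform in $C_c^\infty(\mathbb R)$. Then $W(v)=\int w(t)e^{-2itv}dt$ lies in $C_c^\infty(\mathbb R)$ and has integral $0$. Multiply Bessel's inequality $\sum_u|\langle\mathcal U,u\rangle|^2\le\|\mathcal U\|^2$ by $R(4\pi n)^3w(t/R)$, and integrate over $t$.

On the left keep only the $u$ with $R\le1+|r_u|\le3R$, and the range $1+|r_u|\le t\le2+|r_u|$. There Stirling's formula shows that the squared modulus of the gamma quotient is $\asymp R^{k-1}e^{-\pi|r_u|}$. This also holds for imaginary $r_u$. We obtain the inequality of the lemma with
\[
V_\pm\Big(\frac X{4\pi}\Big)=\int_{\mathbb R}RW(Rv)\,e^{\pm iX(\cosh v-1)}X^3\mathcal J_\pm(X\cosh v)\,dv.
\]

It remains to bound $V_\pm$. The integral is over $v\ll1/R$. If $X\le R^2$, the factor following $RW(Rv)$ differs from its value at $v=0$ by $O(X/R^2)$, and the same holds after applying $(X\partial_X)^l$. Since $\int W=0$, we get the bound $X/R^2$.

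If $X>R^2$, substitute $\tau=2\sinh(v/2)$. The integral becomes $\int e^{\pm iX\tau^2/2}A(X,\tau)\,d\tau$, where $A$ is supported on $\tau\ll1/R$ and $(X\partial_X)^l\partial_\tau^jA\ll R^{1+j}$. On the exponential, $X\partial_X$ acts as $\frac12\tau\partial_\tau$. So after integration by parts, each $(X\partial_X)^lV_\pm$ has the same form. The second derivative test bounds it by $R/\sqrt X$.\qed

\begin{thebibliography}{99}

\bibitem{AD20} N. Andersen and W. Duke, \emph{Modular invariants for real quadratic fields and Kloosterman sums}, Algebra Number Theory 14 (2020), 1537--1575.

\bibitem{AD} N. Andersen and W. Duke, \emph{Asymptotic distribution of traces of singular moduli}, Discrete Analysis 2022:4.

\bibitem{BM} E. M. Baruch and Z. Mao, \emph{A generalized Kohnen--Zagier formula for Maass forms}, J. Lond. Math. Soc. (2) 82 (2010), 1--16.

\bibitem{BHM} V. Blomer, G. Harcos and P. Michel, \emph{A Burgess-like subconvex bound for twisted $L$-functions}, Forum Math. 19 (2007), 61--105.

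\bibitem{BI} E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa (4) 13 (1986), 449--472.

\bibitem{BJO} J. H. Bruinier, P. Jenkins and K. Ono, \emph{Hilbert class polynomials and traces of singular moduli}, Math. Ann. 334 (2006), 373--393.

\bibitem{Bu} D. A. Burgess, \emph{On character sums and primitive roots}, Proc. London Math. Soc. (3) 12 (1962), 179--192.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982), 219--288.

\bibitem{DRZ} A. Dong, N. Robles and D. Zeindler, \emph{Bilinear forms with Kloosterman fractions and applications}, arXiv:2601.00292.

\bibitem{Du88} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. 92 (1988), 73--90.

\bibitem{Du06} W. Duke, \emph{Modular functions and the uniform distribution of CM points}, Math. Ann. 334 (2006), 241--252.

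\bibitem{DFI} W. Duke, J. B. Friedlander and H. Iwaniec, \emph{Weyl sums for quadratic roots}, Int. Math. Res. Not. (2012), 2493--2549.

\bibitem{ELMV} M. Einsiedler, E. Lindenstrauss, P. Michel and A. Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. 58 (2012), 249--313.

\bibitem{GS} O. E. Gonz\'alez and Q. Sun, \emph{Effective estimates for traces of singular moduli}, arXiv:2305.19649.

\bibitem{HR} P. Humphries and M. Radziwi\l\l, \emph{Optimal small scale equidistribution of lattice points on the sphere, Heegner points, and closed geodesics}, Comm. Pure Appl. Math. 75 (2022), 1936--1996.

\bibitem{Iw} H. Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. 87 (1987), 385--401.

\bibitem{Ju} M. Jutila, \emph{A variant of the circle method}, in Sieve methods, exponential sums, and their applications in number theory, Cambridge Univ. Press, 1997, 245--254.

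\bibitem{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 in J. Amer. Math. Soc. 16 (2003), 139--183.

\bibitem{Ku} N. V. Kuznetsov, \emph{The Petersson conjecture for cusp forms of weight zero and the Linnik conjecture. Sums of Kloosterman sums}, Mat. Sb. 111(153) (1980), 334--383.

\bibitem{Pa} A. Pascadi, \emph{Sums of Kloosterman fractions and applications}, arXiv:2611.34917.

\bibitem{Yo} M. P. Young, \emph{Weyl-type hybrid subconvexity bounds for twisted $L$-functions and Heegner points on shrinking sets}, J. Eur. Math. Soc. 19 (2017), 1545--1576.

\bibitem{Za} D. Zagier, \emph{Traces of singular moduli}, in Motives, polylogarithms and Hodge theory, Part I, Int. Press, 2002, 211--244.

\end{thebibliography}

\end{document}
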